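\documentclass[aps,amsmath,amssymb]{revtex4}

\begin{document}

\title{Late-time tails of electromagnetic perturbation around a scalar hairy black hole in Horndeski theory: a law uniform in the deficit angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the late-time tail of electromagnetic perturbation around the scalar hairy black hole of Horndeski theory with a logarithmic cubic term. One closed formula gives each multipole from the horizon to null infinity. Its error is uniform in the coupling $\alpha$, including the Schwarzschild limit and all couplings at which the effective multipole number $\nu$ is an integer. The generic decay at fixed radius is $t^{-2\nu-2}$, one power slower than previously reported for this black hole. For small $\alpha$, Price's law holds for a time of order $M/\alpha^2$ and gives way on an explicit hyperboloid. When $\nu$ lies just below an integer, the field changes sign there. We also obtain the global tail of the extremal hole, where the throat produces a slower decay, and we control the sum over all multipoles.
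\end{abstract}

\maketitle

\section{Introduction}

The response of a black hole to an external perturbation tells us whether the hole is stable and how it could be recognized. This response passes through a prompt signal, quasinormal ringing and a tail. For a massless multipole on Schwarzschild spacetime the tail at fixed radius is $t^{-2l-3}$ \cite{price,leaver}. Its amplitude is known \cite{leaver,poisson}, and the law has been proved for scalar \cite{aag,hintz1} and Maxwell \cite{mz} fields. A solid angle deficit replaces the centrifugal term by $\nu(\nu+1)/r^2$ with real $\nu$. For non-integer $\nu$ the tail is then $t^{-2\nu-2}$ \cite{clsy} (see also \cite{rp}), with the factor $\sin\pi\nu$ familiar from diffraction by a cone \cite{ct}. Gajic \cite{gajic1} proved this law for inverse-square potentials on Schwarzschild spacetime, with the global profile $(uv)^{-\nu-1}$ times a static solution. Hintz \cite{hintz2} obtained leading profiles on non-trapping asymptotically conic backgrounds. Both work with a fixed operator. The first excludes integer $\nu$, and the second needs a nondegeneracy condition that fails in flat space. For a small deficit the leading coefficient is small, and these theorems do not say when the conic law sets in or how it joins Price's law. A degenerate horizon supplies a further tail. This was predicted from near-horizon scaling \cite{gz} and proved for neutral and charged scalars on Reissner--Nordstr\"om spacetime \cite{aag2,gajic2}.

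Horndeski theory \cite{horn} provides a black hole in which all these effects occur. It was found by Tattersall, Ferreira and Lagos \cite{tfl}, and its deficit is fixed by a coupling $\alpha$. Fang, Chen and Jing \cite{fcj} studied its electromagnetic perturbation. They reported a tail $t^{-2\rho-2}$ with $\rho=\nu+\frac12$, and concluded that $\alpha$ makes the field decay faster. Recently Heddar \cite{heddar} computed tails at fixed radius for other hairy metrics without a deficit, and estimated crossover times and sign reversals for them.

In this paper we prove the tail formula (\ref{main}). It contains the conic law and Price's law as special cases, and its error remains small throughout the transition between them. It shows that the exponent of \cite{fcj} is correct only for a discrete set of couplings. We use the branch-cut method \cite{leaver,clsy} and a Whittaker comparison equation as in \cite{andersson,fcj}. The uniformity comes from determining the jump across the cut with an absolute error of second order in the frequency. To sum the multipoles we need bounds uniform in $l$. Such bounds were obtained for Schwarzschild spacetime by semiclassical methods in \cite{dss}; here they follow from the monotonicity of the potential.

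In Sec.~II we describe the black hole and its effective potential. In Sec.~III we estimate the Green function. In Sec.~IV we derive the tails of the non-extremal hole, of the extremal hole and of the complete field. Sec.~V is a summary.

\section{The scalar hairy black hole and its effective potential}

For the Horndeski functions $G_2=X$, $G_3=-\alpha M_P\log(-X)$, $G_4=M_P^2/2$ and $G_5=0$, the solution of \cite{tfl} is
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+\frac{r^2d\Omega^2}{1+4\alpha^2},\qquad
f=1-\frac{2M}{r}+\frac{c}{r^p},\qquad p=4+\frac1{\alpha^2}.
\end{equation}
We take $c\ge0$ and use units in which the event horizon is at $r=1$. Then $2M=1+c$, and with $\eta=(p-1)c$,
\begin{equation}
rf=\int_1^r(1-\eta r'^{-p})\,dr',\qquad f'(1)=1-\eta .
\end{equation}
The black holes have $0\le\eta\le1$, and $\alpha=0$ means Schwarzschild spacetime. We consider a non-extremal and an extremal family,
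\begin{equation}
\text{(N)}\quad 0\le\alpha\le\alpha_1,\ \ 0\le\eta\le\eta_1<1;\qquad\qquad
\text{(E)}\quad 0<\alpha_0\le\alpha\le\alpha_1,\ \ \eta=1,
\end{equation}
with arbitrary $\alpha_0,\alpha_1,\eta_1$. \emph{All constants $C$, and those implied by $O$ and $\asymp$, are uniform over the family.}

A test Maxwell field is determined by the scalar $\Phi=r^2(F_{tr}+i\,{}^*F_{tr})$ \cite{fi}. Its monopole $\Phi_0$ is the constant Coulomb charge. In $\Phi=\Phi_0+\sum_{l\ge1,m}\Psi_{lm}Y_{lm}$, each coefficient obeys \cite{fcj}
\begin{equation}\label{wave}
(\partial_t^2-\partial_x^2+V)\Psi=0,\qquad V=\frac{\lambda f}{r^2},\qquad
\lambda=(1+4\alpha^2)l(l+1)\equiv\nu(\nu+1),
\end{equation}
where $dx=dr/f$ and $\nu\ge l$. We prescribe smooth data for $\Phi-\Phi_0$ at $t=0$, compactly supported in $x$.

The slope of the potential is
\[
\partial_x\ln V=\frac{g(1/r)}{r},\qquad g(q)=-2+3(1+c)q-(p+2)c\,q^p .
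\]
The function $g$ is concave, with $g(0)=-2$ and $g(1)=1-\eta$. In (N) it therefore has a single zero $q_0\in[\frac12,\frac2{3-\eta_1}]$, and $(1-\eta_1)|q-q_0|\le|g|\le C$ on $[0,1]$. In (E), $p$ stays in a compact set and $g'(1)=-p$, so there is again one simple zero in $(0,1)$. Thus $V$ has a single nondegenerate maximum, of size $\asymp\lambda$. We put $x=0$ there and write
\[
\xi=|x|,\qquad \tau=t-|x|,\qquad u=t-x,\qquad v=t+x,\qquad x_+=\max(x,0).
\]
On the two half-lines, with constants independent of $l$,
\begin{align}
&\frac{\xi}{C(1+\xi)}\le-\partial_\xi\ln V\le C &&\text{at the horizon end of (N)},\label{shape1}\\
&-\partial_\xi\ln V\ge\frac{\xi}{C(1+\xi)^2},\quad V\asymp\frac{\lambda}{(1+\xi)^2} &&\text{at the other ends}.\label{shape2}
\end{align}

The ends in (\ref{shape2}) share a finer structure. We call an end \emph{conical with data $(\nu,M)$} if it has a coordinate $R$ with $dR/d\xi=H$ and $V=HU$, where
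\begin{equation}\label{cone}
H=1-\frac{2M}{R}+O(R^{-2}),\qquad U=\frac{\nu(\nu+1)}{R^2}+\frac{b}{R^3}+O(R^{-4})
\end{equation}
are holomorphic for large $|R|$ on the Riemann surface of $\ln R$. In particular $V=\nu(\nu+1)\xi^{-2}+O(\xi^{-3}\ln\xi)$ and $(\xi\partial_\xi)^kV=O(\xi^{-2})$. Infinity is conical with $R=r$ and $H=f$. This is uniform as $p\to\infty$, because $|c\,r^{-p}|\le|r|^{-4}$ for $|r|\ge1$.

For the extremal hole $f''(1)=p$ and $f'''(1)=-p(p+4)$. In the spirit of the Couch--Torrence inversion \cite{couch}, set $R=2/[p(r-1)]$. Then $H=2f/[p(r-1)^2]$ and $U=2\lambda/(pR^2r^2)$. The throat is therefore conical with data $(\mu,\tilde M)$, where $\mu>0$ and
\begin{equation}\label{mu}
\mu(\mu+1)=2\alpha^2l(l+1),\qquad \tilde M=\frac{1+8\alpha^2}{3(1+4\alpha^2)} .
\end{equation}

\section{Green function of electromagnetic perturbation}

Let $\theta(t)$ be a smooth step that vanishes for $t\le0$ and equals one for $t\ge1$. Then $\theta\Psi$ solves (\ref{wave}) with the source $J=\theta''\Psi+2\theta'\partial_t\Psi$, supported in $0\le t\le1$ and $|x|\le x_1$, say. Let $\hat J(s,x)$ be its Laplace transform. Energy conservation for the time and angular derivatives of $\Phi$ shows that, in vertical strips, $\hat J$ and its $s$-derivatives decay in $L^2(dx)$ faster than any power of $l+|s|$. For a static solution $\varphi$ of (\ref{wave}), $\int\varphi\Psi\,dx$ is linear in $t$, so
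\begin{equation}\label{charge}
\int\varphi\,\hat J(0,x)\,dx=\int\varphi\,\partial_t\Psi|_{t=0}\,dx .
\end{equation}

Let $j_\pm\sim e^{-s|x|}$ as $x\to\pm\infty$ be the Jost solutions of $j''=(s^2+V)j$, and write $[a,b]=ab'-a'b$. Then
\begin{equation}\label{green}
\theta\Psi=\frac1{2\pi i}\int e^{s\tau}\mathcal F\,ds,\qquad
\mathcal F=e^{s|x|}\!\int G\,\hat J(s,x')\,dx',\qquad
G=\frac{j_-(x_<)\,j_+(x_>)}{[j_+,j_-]},
\end{equation}
along a vertical line in ${\rm Re}\,s>0$. There are no poles in this half-plane, since $V>0$.

\subsection{Low frequencies}

We fix $l$ and work on one conical end with data $(\nu,M)$, where $\nu$ lies in a compact subset of $(0,\infty)$. Primes denote $\partial_\xi$. The frequency is small, $|\arg s|\le\pi$, and $\delta=|s|\ln(1/|s|)$.

\emph{The outgoing solution.} The function $\zeta=H^{1/2}j$ satisfies
\[
\zeta_{RR}=\big[s^2H^{-2}+U/H+H^{-1/2}(H^{1/2})_{RR}\big]\zeta .
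\]
The part of the bracket independent of $s$ is $\nu(\nu+1)R^{-2}+b_1R^{-3}+O(R^{-4})$. The shift $y=R-b_1/[2\nu(\nu+1)]$ removes its cubic term. With $z=2sy$ and $\varkappa=-2Ms$ we obtain
\begin{equation}\label{whit}
\zeta_{zz}=\Big[\frac14-\frac{\varkappa}{z}+\frac{\nu(\nu+1)}{z^2}+E\Big]\zeta,\qquad
|E|\le\frac{C|s|^2}{|z|^2}\quad(|z|\ge1).
\end{equation}
For $E=0$ the recessive solution is the Whittaker function $W=W_{\varkappa,\nu+1/2}(z)=e^{-z/2}z^\varkappa[1+O(1/z)]$ \cite{dlmf}. It has no zeros in $|z|\ge z_0$, $|\arg z|\le\pi$, for a fixed large $z_0$. In this region we put $\zeta=W\beta$ and solve
\[
\beta(z)=1+\int_z^\infty K(z,z')E(z')\beta(z')\,dz',\qquad K=W(z')^2\int_z^{z'}W(z'')^{-2}dz'' .
\]
The path follows the circle $|z'|=|z|$ to the positive axis and then runs to $+\infty$. On it $W(z')/W(z'')$ is bounded whenever $z'$ comes after $z''$. One integration by parts, using $W/W_z=O(1)$ and $(W/W_z)_z=O(z^{-2})$, shows that $K$ is bounded. The iteration therefore converges, holomorphically in $s$, and $\beta-1$ and $\beta_z$ are $O(|s|^2)$. Since $\xi=y+2M\ln y+\xi_\infty+O(1/y)$ for a constant $\xi_\infty$, the analytic continuation of the Jost solution from $s>0$ is
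\begin{equation}\label{jost}
j=n(s)H^{-1/2}W\beta,\qquad n(s)=(2s)^{2Ms}e^{-s\xi_\infty}=1+O(\delta).
\end{equation}
In particular $e^{s\xi}j$ is bounded for $|s|\xi\ge z_0$.

Let $j^\uparrow$ and $j^\downarrow$ be the values at $s=\sigma e^{i\pi}$ and $s=\sigma e^{-i\pi}$, with $\sigma>0$. We use the standard relations \cite{dlmf}
\[
W_{\varkappa,m}=\sum_\pm\frac{\Gamma(\mp2m)}{\Gamma(\frac12\mp m-\varkappa)}M_{\varkappa,\pm m},\qquad
M_{\varkappa,m}(ze^{\pm i\pi})=e^{\pm i\pi(m+\frac12)}M_{-\varkappa,m}(z),\qquad [M_{\varkappa,m},M_{\varkappa,-m}]=-2m .
\]
They give the following Wronskian in $z$, which extends to all $\nu$ by continuity:
\[
[W(ze^{i\pi}),W(ze^{-i\pi})]=\frac{2\pi i}{\Gamma(-\nu-\varkappa)\Gamma(\nu+1-\varkappa)}
=-2i\,\frac{\Gamma(\nu+1+\varkappa)}{\Gamma(\nu+1-\varkappa)}\sin\pi(\nu+\varkappa).
\]
We evaluate $[j^\uparrow,j^\downarrow]$ at $|z|=z_0$, where $\beta$ changes this expression by $O(\sigma^2)$. As $\varkappa=2M\sigma$ on the cut,
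\begin{equation}\label{stokes}
[j^\uparrow,j^\downarrow]=-4i\sigma\,\big[\sin\pi(\nu+2M\sigma)+O(\sigma^2)\big]\,[1+O(\delta)] .
\end{equation}
Only this quantity can be anomalously small. Everything else is needed only with a small relative error.

\emph{The growing solutions.} Iteration from infinity gives a positive, decreasing static solution $\chi=\xi^{-\nu}[1+O(\xi^{-1}\ln\xi)]$. Let $\varphi$ be a static solution with $\varphi(0)>0$ and $0\le\varphi'(0)\le C\varphi(0)$, normalized by $[\chi,\varphi]=2\nu+1$. It is increasing. Reduction of order gives $\varphi\asymp(1+\xi)^{\nu+1}$ and, for large $\xi$,
\[
\varphi=\xi^{\nu+1}[1+O(\xi^{-1}\ln\xi)],\qquad
e(\xi)\equiv\frac{\varphi'}{\varphi}-\frac{\nu+1}{\xi}=O(\xi^{-2}\ln\xi).
\]
Let $h$ solve $h''=(s^2+V)h$, with Cauchy data at $\xi=0$ that differ from those of $\varphi$ by $O(\delta)$. Define
\[
I(z)=\sum_{k\ge0}\frac{(z/2)^{2k}}{k!\,(\nu+\frac32)_k},\qquad h_0=\xi^{\nu+1}I(s\xi),
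\]
so that $h_0''=[s^2+\nu(\nu+1)\xi^{-2}]h_0$. The difference $d=h/\varphi-I(s\xi)$ obeys
\[
(\varphi^2d')'=s^2\varphi^2d-2\varphi^2e\,\partial_\xi I(s\xi).
\]
For $|s|\xi\le z_0$ we have $|e\,\partial_\xi I|\le C|s|^2\ln(2+\xi)/(1+\xi)$. Hence
\[
|d'|\le C\delta\,(\varphi^{-2}+|s|)+|s|^2\int_0^\xi|d| ,
\]
and Gronwall's inequality gives $d=O(\delta)$. At $\xi=z_0/|s|$ it also gives $d'=O(|s|\delta)$. There $(h,h'/|s|)$ equals $(h_0,h_0'/|s|)$ up to $O(\delta|s|^{-\nu-1})$.

For $s=-\sigma$ we continue to larger $\xi$ by variation of constants, with the kernel $\sigma^{-1}\sinh\sigma(\xi-\xi')$. On this range $h_0\asymp\sigma^{-\nu-1}e^{\sigma\xi}$, while $\sigma^{-1}\int V=O(1)$ and $\sigma^{-1}\int|V-\nu(\nu+1)\xi^{-2}|=O(\delta)$. Gronwall's inequality for $e^{-\sigma\xi}|h-h_0|$ then yields
\begin{equation}\label{reg}
h=\varphi(\xi)\,I(\sigma\xi)\,[1+O(\delta)]\qquad\text{for all }\xi\ge0 .
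\end{equation}

\emph{The Wronskian and the jump.} At $\xi=z_0/|s|$, Eq.~(\ref{jost}) shows that $(j,j'/|s|)$ agrees up to $O(\delta)$ with the corresponding pair for $W_{0,\nu+1/2}(2s\xi)$. The Wronskian of the latter with $h_0$ can be read off at $\xi\to0$. For all $|\arg s|\le\pi$ this gives
\begin{equation}\label{wr}
[j,h]=(2\nu+1)A(s)[1+O(\delta)],\qquad A(s)=\frac{\Gamma(2\nu+1)}{\Gamma(\nu+1)}(2s)^{-\nu}.
\end{equation}
We may apply (\ref{wr}) to two independent solutions $h$, with fixed Cauchy data proportional to $(1,0)$ and $(1,1)$. It follows that the Cauchy data of $j/A$ at $\xi=0$ are those of $\chi$ up to $O(\delta)$.

For the Green function $G(j,h)=h(\xi_<)j(\xi_>)/[j,h]$, the linear relation among three solutions gives
\[
G(j^\downarrow,h)-G(j^\uparrow,h)=\frac{[j^\uparrow,j^\downarrow]}{[j^\uparrow,h][j^\downarrow,h]}\,h(x)h(x')
\]
on the whole line. Inserting (\ref{stokes}) and (\ref{wr}), we find
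\begin{equation}\label{jump}
\frac{G(j^\downarrow,h)-G(j^\uparrow,h)}{2\pi i}
=-\frac{\Lambda_\nu\,\sigma^{2\nu+1}}{\Gamma(2\nu+2)}
\Big[\frac{\sin\pi\nu}{\pi}+2M\sigma\cos\pi\nu+O\big((|\sin\pi\nu|+\sigma)\delta\big)\Big]h(x)h(x'),
\end{equation}
where $\Lambda_\nu=\sqrt\pi\,\Gamma(\nu+1)/\Gamma(\nu+\frac32)$.

\subsection{Real frequencies}

Now put $s=-i\omega$ and let $l$ vary. We write $P$ for any quantity bounded by $C(\lambda+|\omega|)^C$, with $C$ independent of $l$ and $\omega$. Fix an integer $N\ge1$ and $0<s_0\le1$. We shall prove
\begin{equation}\label{real}
\big|\partial_\omega^k\big(e^{-i\omega|x|}G\big)\big|\le P\qquad(k\le N,\ \ |x'|\le x_1,\ \ x\in\mathbb R)
\end{equation}
for $|\omega|\ge s_0$, and also for all $\omega\neq0$ when $l$ exceeds some $L_N$.

On either half-line write $j=e^{i\omega\xi}a$, $w=a'/a$ and $\varrho=|j|$. Conservation of flux, ${\rm Im}(\bar jj')=\omega$, gives $\varrho>0$ and
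\[
{\rm Im}(i\omega+w)=\omega/\varrho^2,\qquad {\rm Re}\,w=\varrho'/\varrho,\qquad \varrho''\ge(V-\omega^2)\varrho .
\]

\emph{Step 1: monotonicity.} From $a''+2i\omega a'=Va$ and $V'\le0$ we obtain
\[
V\varrho^2=|a'|^2+\int_\xi^\infty|V'|\varrho^2 .
\]
Hence $|w|\le V^{1/2}$. Consider the interval starting at $\xi_2$, of length $\lambda^{-1/2}$ in case (\ref{shape1}) and $\lambda^{-1/2}(1+\xi_2)$ in case (\ref{shape2}). On it $\varrho\asymp\varrho(\xi_2)$, and $V$ drops by at least $V(\xi_2)/(C\lambda)$. Therefore
\begin{equation}\label{mono}
V(\xi_2)\varrho(\xi_2)^2\le C\lambda\,V(\xi_1)\varrho(\xi_1)^2\qquad(\xi_1\le\xi_2).
\end{equation}

\emph{Step 2: the far region.} Take $\xi_*=C(1+\ln\lambda)$ in case (\ref{shape1}) and $\xi_*=C\lambda(1+|\omega|^{-1})$ in case (\ref{shape2}). We choose $C$ large, so that $\xi_*\ge1+x_1$, and $V(\xi_*)\le\omega^2$ when $|\omega|\ge s_0$. For $\xi\ge\xi_*$ the equation
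\begin{equation}\label{volt}
a(\xi)=1+\int_\xi^\infty\frac{e^{2i\omega(\xi'-\xi)}-1}{2i\omega}\,Va\,d\xi'
\end{equation}
is a contraction, and
\begin{equation}\label{far}
|a-1|\le\tfrac12,\qquad|\partial_\omega^ka|\le C\xi_*^k,\qquad|\partial_\omega^kw|\le C\xi_*^{k-1}\qquad(1\le k\le N).
\end{equation}
In case (\ref{shape1}) this follows from Cauchy's estimate, since $V$ decays exponentially and $a$ is holomorphic in a fixed strip. In case (\ref{shape2}) substitute $\xi'=\xi+z/|\omega|$. The kernel becomes bounded and depends only on the sign of $\omega$. The new potential $\omega^{-2}V(\xi+z/|\omega|)$ and its $\omega\partial_\omega$ derivatives have integrals $O(\lambda/|\omega\xi|)$. Thus the $\omega\partial_\omega$ derivatives of $a$ and $a'/\omega$ are bounded, which gives (\ref{far}).

\emph{Step 3: decay under the barrier.} With $b_i=1+\xi_i$, we claim
\begin{equation}\label{agmon}
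\varrho(\xi_2)\le P\,(b_1/b_2)^N\varrho(\xi_1)\qquad(0\le\xi_1\le\xi_2\le\xi_*).
\end{equation}
This follows from (\ref{mono}) whenever $b_2/b_1$ and $V(\xi_1)/V(\xi_2)$ are at most $P$. That covers case (\ref{shape1}), the frequencies $|\omega|\ge s_0$, and the region $1+\xi\ge1/|\omega|$. There remains the region $b=1+\xi\le1/|\omega|$ of a conical end, for large $l$.

We regard $\varrho$ as a function of $b$. In this region $\varrho''\ge N(N+1)b^{-2}\varrho$, and (\ref{mono}) reads $\varrho(b_2)\le\gamma(b_2/b_1)\varrho(b_1)$ with $\gamma=C\lambda^{1/2}\ge1$. This proves (\ref{agmon}) if $b_2\le2\gamma b_1$. Otherwise put $b=b_2/2\gamma$. The maximum principle gives
\[
\varrho(b_2)\le2\gamma^2\varrho(b)\le2\gamma^2\big[(b_1/b)^N\varrho(b_1)+(2\gamma)^{-N-1}\varrho(b_2)\big].
\]
The last term contributes at most $\frac12\varrho(b_2)$, and (\ref{agmon}) follows.

\emph{Step 4: derivatives.} Differentiating $w'+w^2+2i\omega w=V$, we see that $w_k=\partial_\omega^kw$ obeys
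\[
(j^2w_k)'=-j^2\Big[2ik\,w_{k-1}+\sum_{n=1}^{k-1}\binom kn w_nw_{k-n}\Big].
\]
Integrate inward from $\xi_*$, using (\ref{far}) and (\ref{agmon}). Starting from $|w|\le V^{1/2}$, induction gives $|w_k|\le P(1+\xi)^{k-1}$ on $[0,\xi_*]$ for $k\le N$. Since $a(\xi_2)/a(\xi_1)=\exp\int_{\xi_1}^{\xi_2}w$, each $\omega$-derivative of this ratio costs a factor $Pb_2$, which (\ref{agmon}) absorbs. Beyond $\xi_*$ we use (\ref{far}). Hence
\begin{equation}\label{ratio}
\big|\partial_\omega^k[a(\xi_2)/a(\xi_1)]\big|\le P\qquad(\xi_1\le x_1,\ \ \xi_1\le\xi_2<\infty,\ \ k\le N).
\end{equation}

\emph{Step 5: the Wronskian.} Put $D=[j_+,j_-]/[j_+(0)j_-(0)]=-\sum_\pm[i\omega+w_\pm(0)]$, where $w_\pm$ is defined with $\partial_\xi$ on each side. We show that $|D|\ge1/P$.

Let $|\omega|\ge s_0$, and let $\xi_0\le\xi_*$ be the first point where $V\le\omega^2$. The quantity $|j'|^2+(\omega^2-V)\varrho^2$ increases to $2\omega^2$. So $|j'|\le\sqrt2|\omega|$ beyond $\xi_0$, and $\varrho(\xi_0)\le P_0\equiv\frac32+\sqrt2|\omega|\xi_*$. If $\varrho(0)\le2P_0$ on one side, then $|{\rm Im}\,D|\ge|\omega|/4P_0^2$, because the two imaginary parts have the same sign. Otherwise convexity of $\varrho$ on $[0,\xi_0]$ gives ${\rm Re}\,w(0)\le-1/2\xi_*$ on both sides.

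For $|\omega|\le s_0$ and large $l$, we have $\varrho''\ge\lambda\varrho/C$ on $[0,1]$. If ${\rm Re}\,w(0)\ge-1$, then $\varrho(1)/\varrho(0)$ would be exponentially large in $\lambda^{1/2}$, contradicting (\ref{mono}). So ${\rm Re}\,D\ge2$.

Finally, reduction of order gives
\[
G=\frac1D\,\frac{j(|x|)}{j(0)}\,\frac{j(|x'|)}{j(0)}
+\mathbf 1_{xx'>0}\int_0^{\min(|x|,|x'|)}\frac{j(|x|)\,j(|x'|)}{j(\xi)^2}\,d\xi ,
\]
where each ratio uses the Jost solution of its own half-line. Steps 4 and 5 now prove (\ref{real}).

\section{Late-time tails in the background of the scalar hairy black hole}

Let $\phi$ be the static solution that is bounded at the horizon, normalized by $\phi\sim r^{\nu+1}$ at infinity. It is positive and increasing. We define
\begin{equation}\label{defs}
Q=\int\phi\,\partial_t\Psi|_{t=0}\,dx,\qquad
B_{\nu,M}(\tau,v)=\frac{\sin\pi\nu}{\pi}+2M(\nu+1)\cos\pi\nu\,\Big(\frac1\tau+\frac1v\Big),\qquad
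\varepsilon_\nu=|\sin\pi\nu|+\frac1\tau .
\end{equation}
The sum of the moduli of the two terms of $B_{\nu,M}$ is $\asymp\varepsilon_\nu$.

\subsection{The non-extremal black hole}

In family (N), Eq.~(\ref{volt}) shows that $j_-$ is holomorphic near $s=0$. A constant multiple of it satisfies $h=e^{sx}\phi\,[1+O(s)]$ uniformly for $x\le0$, with Cauchy data at $x=0$ within $O(s)$ of those of $\phi$. Thus Sec.~III\,A applies with $\varphi=\phi$. By (\ref{wr}), for small $s_0$, $G$ has no poles and is locally bounded in $x,x'$ on the cut disc $0<|s|\le2s_0$.

We move the contour in (\ref{green}) to the imaginary axis for $|s|\ge s_0$. This is allowed by Step 5 and, at large $|s|$, by (\ref{volt}). We then continue along the circle $|s|=s_0$ to the negative axis, and around the cut. For $s_0/2\le|s|\le2s_0$ the function $\mathcal F$ is bounded uniformly in $x$, by (\ref{jost}). Its derivatives are therefore bounded on the arcs up to $|\arg s|=3\pi/4$, and on the imaginary axis they are controlled by (\ref{real}). On these parts we integrate by parts $N$ times, and the boundary terms at $\pm is_0$ cancel. The rest of the circle is exponentially small. Hence, for every $N$ and uniformly in $x$,
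\begin{equation}\label{cut}
\Psi=\int_0^{s_0}d\sigma\,e^{-\sigma t}\int\frac{G^\downarrow-G^\uparrow}{2\pi i}\,\hat J(-\sigma,x')\,dx'+O(\tau^{-N}).
\end{equation}

We insert (\ref{jump}). By (\ref{charge}), $\int h\hat J\,dx'=Q+O(\delta)$. For $x\ge0$ we use (\ref{reg}) and the identity
\begin{equation}\label{lap}
\int_0^\infty e^{-\sigma t}\sigma^{2\nu+1}I(\sigma x)\,d\sigma=\frac{\Gamma(2\nu+2)}{(t^2-x^2)^{\nu+1}},
\end{equation}
which follows by termwise integration. An additional factor $\sigma$ acts on it as $-\partial_t$. Extending the integral from $s_0$ to infinity costs $O(e^{-s_0\tau/2})$. For the errors we use $\sigma^k\ln(1/\sigma)e^{-\sigma\tau/2}\le C\tau^{-k}\ln\tau$ with $k=1,2$, and then (\ref{lap}) with $t$ replaced by $t-\tau/2$. For $x\le0$ the factor $e^{-\sigma x}$ in $h$ replaces $(t,x)$ by $(\tau,0)$. In both cases the denominator is $(\tau v)^{\nu+1}$. The remainder $O(\tau^{-N})$ is absorbed, because $\phi\,(\tau v)^{-\nu-1}\ge\tau^{-2\nu-2}/C$. We arrive at the main result.

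\medskip\noindent\textbf{Result 1.} \emph{In family (N), for each $l\ge1$, all $x$ and all $\tau\ge2$,}
\begin{equation}\label{main}
\boxed{\ \Psi=-\Lambda_\nu\,\frac{\phi(x)}{(\tau v)^{\nu+1}}
\Big\{Q\,B_{\nu,M}(\tau,v)+O\Big(\varepsilon_\nu\frac{\ln\tau}{\tau}\Big)\Big\}.\ }
\end{equation}
\emph{The implied constant depends only on $l$, $\alpha_1$, $\eta_1$ and the data. The formula includes the limits at the horizon and at null infinity.}

\medskip
For generic data $Q\ne0$. If $\nu$ is not an integer, the field then decays as $t^{-2\nu-2}$ at fixed radius, $v^{-2\nu-2}$ on the horizon and $u^{-\nu-1}$ at null infinity. All three rates gain exactly one power at the couplings
\begin{equation}
\alpha^2=\frac{n(n+1)-l(l+1)}{4l(l+1)},\qquad n=l,l+1,\dots,
\end{equation}
where $\nu=n$. The rate $t^{-2\rho-2}=t^{-2\nu-3}$ of \cite{fcj} is that of the second term of $B_{\nu,M}$, and it is the true rate only at these couplings. In particular, for
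\[
0<\alpha^2<\frac{4l+3}{16\,l(l+1)},
\]
which is $\alpha^2<7/32$ for the dipole, the field decays more \emph{slowly} than on Schwarzschild spacetime. As a check, at $\alpha=0$ and $t\gg|x|$ Eq.~(\ref{main}) becomes
\[
\Psi\simeq4M(-1)^{l+1}\frac{(2l+2)!!}{(2l+1)!!}\,\frac{Q\phi}{t^{2l+3}},
\]
which has the known coefficient \cite{leaver,poisson}.

Because (\ref{main}) is uniform, it also describes the transition. Put $t_*=4\pi M(\nu+1)/\tan\pi\nu$, which is large when $\nu$ is near an integer. For $x\ge0$ the two terms of $B_{\nu,M}$ have equal size on the hyperboloid
\begin{equation}
\big(t-\tfrac12|t_*|\big)^2-x^2=\tfrac14t_*^2 .
\end{equation}
It is reached at $t\simeq|t_*|$ at fixed radius, and at $u=|t_*|/2$ at null infinity. For small $\alpha$, $\nu-l\simeq4\alpha^2l(l+1)/(2l+1)$, so at fixed radius
\begin{equation}
\Psi\propto\frac{1+t/t_*}{t^{2\nu+3}}\Big[1+O\Big(\frac{\ln t}{t}\Big)\Big],\qquad
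t_*\simeq\frac{(2l+1)M}{l\,\alpha^2}.
\end{equation}
Price's law thus survives until $t\sim t_*$, which is $3M/\alpha^2$ for the dipole. When $\nu$ lies just below an integer, $t_*$ is negative. A real field with $Q\neq0$ then changes sign at fixed radius at $t=|t_*|+O(\ln|t_*|)$. The global monopole black hole \cite{bv} is the case $c=0$ after a rescaling of $t$ and $r$, so these statements hold for it too.

\subsection{The extremal black hole}

In family (E) both ends are conical. Let $\tilde\phi$ be the static solution that decays at infinity, normalized by $\tilde\phi\sim|x|^{\mu+1}$ in the throat, and put $\tilde Q=\int\tilde\phi\,\partial_t\Psi|_{t=0}\,dx$. By the remark after (\ref{wr}), suitable multiples $h_-$ of $j_-$ and $h_+$ of $j_+$ have the Cauchy data of $\phi$ and $\tilde\phi$ at $x=0$, up to $O(\delta)$. So Sec.~III\,A applies to $h_-$ on $x\ge0$ and to $h_+$ on $x\le0$. There are again no poles near $s=0$, and (\ref{cut}) holds.

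We split the jump by changing first $j_+$ and then $j_-$ across the cut. The far part is (\ref{jump}) with $h=h_-^\downarrow$. The throat part is (\ref{jump}) with $(\nu,M)$ replaced by $(\mu,\tilde M)$ and $h=h_+^\uparrow$. Each part is evaluated on its own half-line exactly as before. It remains to estimate it on the opposite half-line.

Let $x\ge0$ and $X=z_0/\sigma$. For $x\ge X$, Eq.~(\ref{jost}) gives $|h_+|\le C\sigma^\nu e^{\sigma x}$. For $x\le X$ we compare
\[
h_+=h_-\Big\{\frac{h_+(X)}{h_-(X)}+[h_+,h_-]\int_x^Xh_-^{-2}\Big\}
\qquad\text{with}\qquad
\tilde\phi=[\tilde\phi,\phi]\,\phi\int_x^\infty\phi^{-2}.
\]
Here $h_-=\phi[1+O(\delta+\sigma x)]$ by (\ref{reg}), and $h_+(X)/h_-(X)=O(\sigma^{2\nu+1})$. It follows that $h_+=\tilde\phi[1+O(\delta+\sigma x)]$ for $x\le X$. Thus for all $x\ge0$,
\begin{equation}\label{opp}
e^{-\sigma x}h_+=\tilde\phi\,[1+O(\delta+\sigma x)]+O(\sigma^\nu).
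\end{equation}
The last term contributes $O(\varepsilon_\mu\tau^{-2\mu-2-\nu})$ to $\Psi$. The mirror argument gives $|e^{-\sigma|x|}h_-|\le C$ for $x\le0$, so the far part is $O(\varepsilon_\nu\tau^{-2\nu-2})$ there.

To absorb these two remainders we use
\begin{equation}\label{ineq}
\varepsilon_\nu\,\tau^{-2\nu}\le C\varepsilon_\mu\,\tau^{-2\mu-1},\qquad\quad
\varepsilon_\mu\,\tau^{-2\mu}\le C\varepsilon_\nu .
\end{equation}
Both follow from $\nu(\nu+1)=l(l+1)+2\mu(\mu+1)$. This relation gives $\nu>\mu+\frac12$ always, and $\nu\ge\mu+1$ unless $l=1$ and $\mu<1$. In that exceptional range $|\sin\pi\nu|\le C|\sin\pi\mu|$, because $\nu=1,2$ at $\mu=0,1$. This proves the first inequality. The second is immediate for $\mu\ge\frac12$. For $\mu<\frac12$, $\nu$ stays away from the integers, since $\alpha\ge\alpha_0$. We obtain the following.

\medskip\noindent\textbf{Result 2.} \emph{In family (E), for each $l\ge1$, all $x$ and all $\tau\ge2$, with $\mu$ and $\tilde M$ given by (\ref{mu}),}
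\begin{equation}\label{ext}
\begin{split}
\Psi={}&-\Lambda_\nu\frac{\phi}{(\tau v)^{\nu+1}}
\Big\{Q\,B_{\nu,M}(\tau,v)+O\Big(\varepsilon_\nu\frac{\ln\tau}{\tau}\Big)\Big\}\\
&-\Lambda_\mu\frac{\tilde\phi}{(\tau u)^{\mu+1}}
\Big\{\tilde Q\,B_{\mu,\tilde M}(\tau,u)+O\Big(\varepsilon_\mu\frac{\ln\tau+x_+}{\tau}\Big)\Big\}.
\end{split}
\end{equation}

\medskip
Indeed, for $x\le0$ the far part and the whole first line are both covered by the second error term, by the first inequality in (\ref{ineq}). For $0\le x\le\tau$ the remainder from (\ref{opp}) is also covered by the second error term, since $\tilde\phi\asymp(1+x)^{-\nu}$ and $\nu\ge1$. For $x\ge\tau$ it is covered by the first error term, by the second inequality in (\ref{ineq}).

For $\tilde Q\ne0$ the throat dominates at every fixed radius. There the decay is
\begin{equation}
t^{-2\mu-2}=t^{-1-\sqrt{1+8\alpha^2l(l+1)}},
\end{equation}
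and on the horizon it is $v^{-\mu-1}$. These exponents agree with the scaling argument of \cite{gz}. Each gains exactly one power when $\mu$ is an integer, because $\tilde M>0$. At $\alpha^2=\frac12$ this happens for all multipoles at once, since then $\mu=l$. At null infinity the first line of (\ref{ext}) alone survives.

\subsection{The complete field}

For $l>L_N$, Eq.~(\ref{real}) holds on both halves of the real frequency axis, and we can take (\ref{green}) along this axis. Integrating by parts $N$ times on each half gives
\[
\theta\Psi=\sum_{k=0}^{N-1}c_k\tau^{-k-1}+O(|\tau|^{-N})
\]
for both signs of $\tau$. Here $c_k$ is proportional to the jump of $\partial_\omega^k\mathcal F$ at $\omega=0$. The left side vanishes for $t<0$, which forces $c_0=\dots=c_{N-2}=0$. The remaining constants are uniform in $x$. They decay faster than any power of $l$, because $\hat J$ does while $P$ is only polynomial. The high multipoles therefore sum to $O(\tau^{-N})$.

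In family (N) we can go further. Write $\nu_l$ for the index of the multipole $l$, and put $Z=(1+x_+)/(\tau v)\le1/\tau$. By (\ref{main}), $|\Psi_{lm}|\le C\varepsilon_{\nu_l}Z^{\nu_l+1}$. For $l\ge2$ the difference $\nu_l-\nu_1$ increases with $\alpha$ from its initial value $l-1$. If $\alpha^2\le\frac38$, then $\varepsilon_{\nu_l}\le C(\alpha^2+\tau^{-1})\le C\varepsilon_{\nu_1}$. If $\alpha^2\ge\frac38$, then $\nu_l-\nu_1\ge\frac12(\sqrt{61}-\sqrt{21})>\frac32$. In both cases $|\Psi_{lm}|\le C\varepsilon_{\nu_1}\tau^{-1/2}Z^{\nu_1+1}$. Choosing $N\ge2\nu_1+4$ gives the last result.

\medskip\noindent\textbf{Result 3.} \emph{In either family and for every $N$, the multipoles with $l>L_N$ contribute $O(\tau^{-N})$ to $\Phi$, uniformly in $x$ and the angles. In family (N), with $\nu$, $\phi$ and $Q_m$ those of the dipole,}
\begin{equation}
\Phi-\Phi_0=-\Lambda_\nu\frac{\phi(x)}{(\tau v)^{\nu+1}}
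\Big\{B_{\nu,M}(\tau,v)\sum_{m=-1}^1Q_mY_{1m}+O\big(\varepsilon_\nu\,\tau^{-1/2}\big)\Big\}.
\end{equation}

\section{Summary}

We have derived the late-time tail of electromagnetic perturbation around the scalar hairy black hole, from the horizon to null infinity and with errors uniform in $\alpha$. The jump of the Green function is governed by the factor $\sin\pi(\nu+2M\sigma)$. Its first two Taylor terms produce the conic tail and the Price tail. The generic decay at fixed radius is $t^{-2\nu-2}$, so a weak coupling slows the final decay, although this becomes visible only after a time of order $M/\alpha^2$. Just below each coupling with integer $\nu>l$, the tail reverses its sign. For the extremal hole, the throat adds a tail of the same form that dominates at fixed radius. The higher multipoles can be summed, and for the non-extremal hole the dipole gives the leading behavior of the complete field.

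These results concern test fields with compactly supported data. When $Q$ or $\tilde Q$ vanishes, the corresponding formula is only an upper bound. We have not proved uniformity as $\eta\to1$, or as $\alpha\to0$ along the extremal family.

\begin{thebibliography}{99}
\bibitem{price} R. H. Price, Phys. Rev. D {\bf 5}, 2419 (1972); {\bf 5}, 2439 (1972).
\bibitem{leaver} E. W. Leaver, Phys. Rev. D {\bf 34}, 384 (1986).
\bibitem{poisson} E. Poisson, Phys. Rev. D {\bf 66}, 044008 (2002).
\bibitem{aag} Y. Angelopoulos, S. Aretakis and D. Gajic, Adv. Math. {\bf 323}, 529 (2018); arXiv:2102.11888.
\bibitem{hintz1} P. Hintz, Commun. Math. Phys. {\bf 389}, 491 (2022).
\bibitem{mz} S. Ma and L. Zhang, arXiv:2104.13809.
\bibitem{clsy} E. S. C. Ching, P. T. Leung, W. M. Suen and K. Young, Phys. Rev. D {\bf 52}, 2118 (1995).
\bibitem{rp} R. F. Rosato and P. Pani, arXiv:2505.08877.
\bibitem{ct} J. Cheeger and M. Taylor, Commun. Pure Appl. Math. {\bf 35}, 275 (1982).
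\bibitem{gajic1} D. Gajic, arXiv:2203.15838.
\bibitem{hintz2} P. Hintz, arXiv:2302.14647.
\bibitem{gz} S. E. Gralla and P. Zimmerman, JHEP {\bf 06}, 061 (2018).
\bibitem{aag2} Y. Angelopoulos, S. Aretakis and D. Gajic, Adv. Math. {\bf 375}, 107363 (2020).
\bibitem{gajic2} D. Gajic, arXiv:2603.28861.
\bibitem{horn} G. W. Horndeski, Int. J. Theor. Phys. {\bf 10}, 363 (1974).
\bibitem{tfl} O. J. Tattersall, P. G. Ferreira and M. Lagos, Phys. Rev. D {\bf 97}, 084005 (2018).
\bibitem{fcj} Q. Fang, S. Chen and J. Jing, arXiv:1811.07479.
\bibitem{heddar} M. Heddar, Int. J. Gravit. Theor. Phys. {\bf 2}(4), 4 (2026).
\bibitem{andersson} N. Andersson, Phys. Rev. D {\bf 55}, 468 (1997).
\bibitem{dss} R. Donninger, W. Schlag and A. Soffer, Commun. Math. Phys. {\bf 309}, 51 (2012).
\bibitem{fi} E. D. Fackerell and J. R. Ipser, Phys. Rev. D {\bf 5}, 2455 (1972).
\bibitem{couch} W. E. Couch and R. J. Torrence, Gen. Relativ. Gravit. {\bf 16}, 789 (1984).
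\bibitem{dlmf} \emph{NIST Digital Library of Mathematical Functions}, Secs. 13.14 and 13.19.
\bibitem{bv} M. Barriola and A. Vilenkin, Phys. Rev. Lett. {\bf 63}, 341 (1989).
\end{thebibliography}

\end{document}
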